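\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Esp}{\mathsf{E}_{\mathrm{sp}}}
\newcommand{\Ear}{\mathsf{E}_{\mathrm{ar}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks

\begin{document}
\title{Exact Error Exponents for Maximal Guessing Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
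\maketitle

\begin{abstract}
The maximal guessing probability of $P_X$ and $P_Y$ is the largest probability, over all couplings, that $Y$ agrees with a function of $X$. For product marginals with $H(X)>H(Y)$, Yu and Tan showed that it tends to one at least exponentially fast. What is the optimal exponent? We show that the answer depends on the arithmetic nature of the probabilities. Assume that the two marginals differ in their largest and in their smallest probabilities. If some probability of $X$ is transcendental, the exponent is the first level at which the tails of the two information spectra meet. Otherwise a second term appears, which is a sum over the places of a number field. The resulting single-letter formulas give the exact exponent unless both marginals are algebraic. For these countably many pairs we prove upper and lower bounds. They coincide, for example, when $|\mathcal X|\le|\mathcal Y|$, when $X$ is uniform, and when the marginals are rational with coprime denominators. We also show that in each of the two excluded situations the exponent can fail to exist as a limit. The same examples disprove the deterministic coupling conjecture of Yu and Tan. We apply these results to source resolvability and to minimum entropy coupling.
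\end{abstract}

\section{Introduction}

Given two distributions $P_X$ and $P_Y$ on finite sets, how close can a coupling come to making $Y$ a function of $X$? Yu and Tan \cite{YT} measured this by the \emph{maximal guessing probability}
\[
\calG(P_X,P_Y):=\max_{P_{XY}}\max_f\PP\{Y=f(X)\},
\]
where $P_{XY}$ ranges over the couplings of $P_X$ and $P_Y$. Their main result \cite[Theorem 2]{YT} concerns product marginals. Write $\Delta_n:=1-\calG(P_X^n,P_Y^n)$. For $H(X)>H(Y)$, they proved that
\begin{equation}\label{eq:YT}
\liminf_{n\to\infty}-\frac1n\log\Delta_n\ge\frac12\max_{\lambda\in[0,1]}\lambda\bigl(H_{1+\lambda}(X)-H_{1-\lambda}(Y)\bigr),
\end{equation}
where $H_\alpha$ is the R\'enyi entropy. They left the optimal exponent open, together with the exponent for $H(X)<H(Y)$ and the limit for $H(X)=H(Y)$. The first of these questions is the main subject of this paper. Since $\Delta_n$ is also the least total variation (TV) error in simulating $Y^n$ by a function of $X^n$, the question is related to the following lines of work.

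\begin{enumerate}
\item Conversion between non-uniform sources: Han \cite{Han} and Altu\u{g} and Wagner \cite{AW} gave conditions for a vanishing error by comparing the two information spectra. Kumagai and Hayashi \cite{KH} found the second-order conversion rate, and Yu and Tan \cite{YT2} found the conversion rates under R\'enyi divergences. Lipka-Bartosik \emph{et al.} \cite{LB} obtained large-deviation tradeoffs for conversion under majorization. Our spectral exponent is a tradeoff of the same kind. However, majorization allows more than deterministic maps do, so its achievability results do not apply to $\Delta_n$.

\item Uniform source or target: For a uniform target, Hayashi \cite{Hay} determined the optimal exponent in a range of rates. Regula and Cheng \cite{RC} recently revisited this problem; the converse bound on the exponent used there is infinite at rates below the min-entropy. For a uniform source, Yagli and Cuff \cite{YC} determined the exact soft-covering exponent of random codebooks. In contrast, we consider the best map, and we do not restrict the rate.

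\item Arithmetic constraints: Feldman \emph{et al.} \cite{FINNRS} showed that the arithmetic of a coin's bias matters for exact simulation with a bounded number of tosses. Our converse adapts two ideas from number theory. The first is to separate algebraic sums by bounding their conjugates, as in Garsia's lemma \cite{Gar}. The second, due to Corvaja and Zannier \cite{CZ}, is to use the Subspace Theorem to show that exceptionally good approximations to powers of an algebraic number are traces.
\end{enumerate}

Regard the sequences $x^n$ as items and the sequences $y^n$ as bins, with sizes equal to their probabilities. The constructions in \cite{Han,YT2} fill each bin to within one item. The accumulated rounding error can be exponentially larger than the lower bound given by the spectra. We show that it can be reduced by exchanging groups of items of nearly equal total size, and we determine by how much.

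\subsection{Main Contributions}

\begin{enumerate}
\item For marginals with different largest and different smallest probabilities, we determine the optimal exponent whenever the marginals are not both algebraic (Theorem \ref{thm:main}). It is at least twice the bound in \eqref{eq:YT}, and it can be infinite.

\item For two algebraic marginals, we prove single-letter upper and lower bounds (Theorem \ref{thm:alg}) and identify classes of pairs for which they coincide. For a uniform source, we obtain the exponent for every target.

\item We exhibit pairs for which $\Delta_n=0$ exactly when $n$ is even (Proposition \ref{prop:parity}). Hence the exponent does not always exist as a limit, both bounds in Theorem \ref{thm:alg} can be attained by one pair, and \cite[Conjecture 2]{YT} is false.
\end{enumerate}
For completeness, Section \ref{sec:other} settles the cases $H(X)<H(Y)$ and $H(X)=H(Y)$ by standard arguments.

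\subsection{Notation}

We write $P=P_X=(p_1,\dots,p_k)$ and $Q=P_Y=(q_1,\dots,q_l)$, where $k,l\ge2$ and all entries are positive. Logarithms are natural. A distribution is \emph{algebraic} (resp.\ \emph{rational}) if all its entries are, and \emph{transcendental} if it is not algebraic. For distributions $T$ on $\mathcal X$ and $S$ on $\mathcal Y$, put
\[
a(T):=-\sum_iT_i\log p_i=H(T)+D(T\|P),\qquad b(S):=-\sum_jS_j\log q_j=H(S)+D(S\|Q).
\]
Types are written as integer vectors with sum $n$. There are $M_t$ items of type $t$, each of size $p^t:=\prod_ip_i^{t_i}$, and $N_s$ bins of type $s$, each of size $q^s$. The total number of types of both kinds is at most $J:=(n+1)^{k+l}$. We have $e^{nH(t/n)}/J\le M_t\le e^{nH(t/n)}$, and likewise for $N_s$ \cite{CK}. Distances between vectors are in the maximum norm. The \emph{load} of a bin under a map $f:\mathcal X^n\to\mathcal Y^n$ is the total size of the items sent to it.

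For a place $v$ of a number field $K$, the absolute value $|\cdot|_v$ extends the usual or a $p$-adic absolute value of $\QQ$, and $d_v$ is the local degree. The product formula reads $\prod_v|x|_v^{d_v}=1$ for $x\in K^*$. For a finite extension $L$, we have $\sum_{w|v}d_w=[L:K]d_v$. A \emph{radius vector} $\rho$ consists of positive numbers $\rho_v$, almost all equal to one, with $\rho_v\in|K^*|_v$ at the finite places. We put
\[
\calB(\rho):=\{x\in K:|x|_v\le\rho_v\text{ for all }v\},\qquad\vol(\rho):=\prod_v\rho_v^{d_v}.
\]

\subsection{Preliminaries}

By \cite[Theorem 1]{YT}, $\Delta_n$ is the minimum over $f$ of the TV distance between $Q^n$ and the law of $f(X^n)$. This distance equals the total overflow of the bins, and also their total unfilled space. Let $I_P:=-\log P^n(X^n)$ and $I_Q:=-\log Q^n(Y^n)$. The next lemma is a variant of the bounds in \cite[Sec.~2.1]{Han}.

\begin{lem}[Information Spectrum Bounds]\label{lem:oneshot}
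For every $\delta>0$,
\[
(1-e^{-\delta})\sup_z\bigl(\PP\{I_P+\delta\le z\}-\PP\{I_Q\le z\}\bigr)\le\Delta_n\le e^{-\delta}+\sup_z\bigl(\PP\{I_Q\ge z\}-\PP\{I_P\ge z+\delta\}\bigr).
\]
\end{lem}
\begin{IEEEproof}
An item of size at least $e^{\delta-z}$ lies either in a bin of size at least $e^{-z}$, or in a smaller bin whose overflow is at least $1-e^{-\delta}$ times its load. Summing the loads of these bins gives the lower bound.

For the upper bound, process the bins in increasing order of size. Give a bin of size $q$ unused items of size at most $e^{-\delta}q$, until either its unfilled space is at most $e^{-\delta}q$ or no such item remains. Let $e^{-z}$ be the size of the last bin, if any, at which the second event occurs. The unfilled space in the bins up to that one is at most $\PP\{I_Q\ge z\}-\PP\{I_P\ge z+\delta\}$. In the later bins it is at most $e^{-\delta}$.
\end{IEEEproof}

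We use two results from number theory.

\begin{lem}[Adelic Covering {\cite[Secs.~14--15]{Cas}}]\label{lem:cover}
For each number field $K$ there is $c_K>0$ with the following property. Let $\vol(\rho)\ge c_K$, and let $x_v$ be elements of the completions $K_v$ with $|x_v|_v\le1$ for almost all $v$. Then some $x\in K$ satisfies $|x-x_v|_v\le\rho_v$ for all $v$.
\end{lem}
Indeed, the translates by $K$ of a fixed adelic box, with radii $\rho^0_v$ say, cover the adeles. If $\vol(\rho)$ is large, the adelic Minkowski lemma gives $\alpha\in K^*$ with $|\alpha|_v\le\rho_v/\rho^0_v$ for all $v$. Multiplying the covering by $\alpha$ gives the statement.

\begin{lem}[Subspace Theorem {\cite[Corollary 7.2.5]{BG}}]\label{lem:subspace}
Let $\Sigma$ be a finite set of places of a number field $L$ that contains the infinite places, and let $\epsilon>0$. For $w\in\Sigma$, let $F_w,G_w$ be linearly independent linear forms on $L^2$. Consider the nonzero $x\in L^2$ such that $|x_1|_w,|x_2|_w\le1$ for $w\notin\Sigma$ and
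\[
\prod_{w\in\Sigma}|F_w(x)G_w(x)|_w^{d_w}<\Bigl(\prod_w\max\{|x_1|_w,|x_2|_w\}^{d_w}\Bigr)^{-\epsilon}.
\]
These points lie on finitely many lines through the origin.
\end{lem}

\section{Maximal Guessing Coupling: The Error Exponent}\label{sec:main}

Throughout this section, $H(P)>H(Q)$.

\subsection{Main Result}

For $r\ge0$, let $a^-(r)$ and $a^+(r)$ be the minimum and maximum of $a(T)$ subject to $D(T\|P)\le r$. Define $b^\pm(r)$ in the same way from $b$ and $Q$. These are the normalized lower and upper $e^{-nr}$-quantiles of $I_P$ and $I_Q$, in the limit of large $n$.

The optimizers are tilted distributions. Let $\Lambda_P(\lambda):=\log\sum_ip_i^{1-\lambda}$. If $P$ is not uniform, then for $\lambda\neq0$, with $\pm$ the sign of $\lambda$,
\begin{equation}\label{eq:tilt}
a^\pm(r)=\Lambda_P'(\lambda)\quad\text{and}\quad(a^\pm)'(r)=1/\lambda\quad\text{at}\quad r=\lambda\Lambda_P'(\lambda)-\Lambda_P(\lambda).
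\end{equation}
At every $r>0$ not covered by \eqref{eq:tilt}, the derivative is zero and the function has its final value, which is $-\log p_{\min}$ for $a^+$ and $-\log p_{\max}$ for $a^-$. In particular, $a^\pm$ and $b^\pm$ are uniformly continuous on $[0,\infty)$ and differentiable on $(0,\infty)$.

\begin{defn}
The \emph{spectral exponent} is
\[
\Esp:=\inf\{r\ge0:\ a^-(r)\le b^-(r)\ \text{ or }\ a^+(r)\le b^+(r)\}\in(0,\infty].
\]
We write $\calS:=\{S:D(S\|Q)<\Esp\}$.
\end{defn}

Next, put
\[
g_S(T):=\min\{H(T)-H(S),\ a(T)-b(S)\}.
\]
Roughly, a typical bin of type $nS$ can hold up to $e^{ng_S(T)}$ items of type $nT$. The first term reflects the supply of items, and the second the size of the bin. For $S\in\calS$, let $T_S$ attain $a^+(r)$ at $r=D(S\|Q)$. Since $H(T_S)\ge a^+(r)-r$ and $H(S)=b(S)-r$, we have
\begin{equation}\label{eq:slater}
g_S(T_S)\ge a^+(r)-b^+(r)>0.
\end{equation}

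\begin{defn}
Let $P$ be algebraic, let $K:=\QQ(p_1,\dots,p_k)$, and let $v_0$ be the place given by $K\subset\mathbb R$. Put $\mu_v(T):=\sum_iT_i\log|p_i|_v$. For $S\in\calS$, define
\begin{equation}\label{eq:mv}
m_v(S):=\max_{T:\,g_S(T)\ge0}\bigl\{\mu_v(T)+1\{v\text{ is infinite}\}\,g_S(T)\bigr\},\qquad\kappa(S):=\sum_{v\ne v_0}d_vm_v(S).
\end{equation}
The \emph{arithmetic exponent} is $\Ear:=\inf_{S\in\calS}\{\kappa(S)-H(S)\}$.
\end{defn}

Only finitely many places contribute to $\kappa$. Roughly, $e^{-n\kappa(S)}$ is the spacing of the loads that are available to a typical bin of type $nS$. The product formula and \eqref{eq:slater} give
\begin{equation}\label{eq:kappa}
\kappa(S)\ge a(T)\ \text{ whenever }g_S(T)\ge0,\qquad\text{and hence}\qquad\kappa(S)\ge a(T_S)>b(S).
\end{equation}

We say that $(P,Q)$ has \emph{distinct extremes} if $p_{\max}\ne q_{\max}$ and $p_{\min}\ne q_{\min}$. This is the analogue of the genericity condition of Mu \emph{et al.} \cite{MPST}. Our main result is the following. Its proof is given in Appendices \ref{app:lemmas}--\ref{app:conv}.

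\begin{thm}[Error Exponent]\label{thm:main}
Assume that $H(P)>H(Q)$ and that $(P,Q)$ has distinct extremes.
\begin{enumerate}
\item If $P$ is transcendental, then $\displaystyle\lim_{n\to\infty}-\frac1n\log\Delta_n=\Esp$.
\item If $P$ is algebraic and $Q$ is transcendental, then $\displaystyle\lim_{n\to\infty}-\frac1n\log\Delta_n=\min\{\Esp,\Ear\}$.
\end{enumerate}
\end{thm}

\begin{rem}
Both $\Esp$ and $\Ear$ are at least twice the right-hand side of \eqref{eq:YT}. By the variational formula for R\'enyi entropy, that doubled quantity is at most
\[
D(T\|P)+D(S\|Q)+\max\{a(T)-b(S),0\}
\]
for all $T,S$. For $\Esp$, take $S=Q$ and $T$ attaining $a^-(\Esp)$, or $T=P$ and $S$ attaining $b^+(\Esp)$, according to which inequality holds at $\Esp$. For $\Ear$, take $T=P$ and use $\kappa(S)\ge a(T_S)\ge\max\{H(P),b(S)\}$.
\end{rem}

\begin{rem}
Applying Theorem \ref{thm:main} to $(P^i,Q^j)$ gives the exponent at the conversion rate $j/i<H(P)/H(Q)$. The assumption of distinct extremes excludes at most two rates.
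\end{rem}

\subsection{Two Algebraic Marginals}

If $Q$ is also algebraic, a bin may be filled more accurately than $\kappa$ predicts, because its size, or the trace of its size, may itself be an available load. Let $L:=K(q_1,\dots,q_l)$, and let $w_0$ be the place given by $L\subset\mathbb R$. Put
\[
\nu_w(S):=\sum_jS_j\log|q_j|_w,\qquad\tau(S):=\min_{w|v_0,\ w\ne w_0}\{-\nu_w(S)\},
\]
with $\tau=\infty$ if $L=K$.

\begin{defn}
A distribution $S\in\calS$ is \emph{resonant} if $\nu_w(S)\le m_v(S)$ for all $v\ne v_0$ and $w|v$. It is \emph{strictly resonant} if $P$ is rational and, for every prime $v$ and every $w|v$, some $T$ with $g_S(T)>0$ satisfies
\begin{equation}\label{eq:strict}
\nu_w(S)<\mu_v(T)\qquad\text{or}\qquad\max_j|q_j|_w\le\min_{i:\,T_i>0}|p_i|_v.
\end{equation}
The sets of such distributions are denoted by $\calR^+$ and $\calR^-$, respectively, so $\calR^-\subseteq\calR^+$. Let $\kappa^\pm:=\max\{\kappa,\tau\}$ on $\calR^\pm$ and $\kappa^\pm:=\kappa$ elsewhere. Define
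\[
\E^\pm:=\min\Bigl\{\Esp,\ \inf_{S\in\calS}\{\kappa^\pm(S)-H(S)\}\Bigr\}.
\]
\end{defn}

\begin{thm}[Algebraic Marginals]\label{thm:alg}
Let $P$ and $Q$ be algebraic, with $H(P)>H(Q)$ and distinct extremes. Then
\begin{equation}\label{eq:both}
\E^-\le\liminf_{n\to\infty}-\frac1n\log\Delta_n\le\limsup_{n\to\infty}-\frac1n\log\Delta_n\le\E^+.
\end{equation}
\end{thm}

\begin{rem}\label{rem:conv}
Set $\calR^\pm:=\emptyset$ if $Q$ is transcendental, and $\E^\pm:=\Esp$ if $P$ is transcendental. Then Theorem \ref{thm:main} also takes the form \eqref{eq:both}, and we prove the two theorems together. Distinct extremes are used only to bound the upper limit by $\Esp$.
\end{rem}

\begin{cor}[Matching Bounds]\label{cor:match}
Let $P$ be algebraic.
\begin{enumerate}
\item Let $r^*:=D(\mathsf{Unif}(\mathcal Y)\|Q)$. If $\Esp\le r^*$, and in particular if $k\le l$, then $\E^-=\E^+=\Esp$.
\item If $P$ and $Q$ are rational and their least common denominators are coprime, then $\E^-=\E^+=\min\{\Esp,\Ear\}$.
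\item Let $P$ be rational with least common denominator $M$. Suppose that for every $S\in\calS$ and every prime $v$, some $T$ supported on $\{i:v\nmid Mp_i\}$ has $g_S(T)>0$. Then $\kappa\equiv\log M$ and $\E^-=\E^+$.
\end{enumerate}
\end{cor}
\begin{IEEEproof}
Proof of Statement 1): The concave function $b^+(u)-u$ attains its maximum $\log l$ at $r^*$, so it is nondecreasing on $[0,r^*]$. Let $r=\Esp$, and let $T$ attain $a^+(r)$. For $S\in\calS$, we get $a(T)\ge b^+(r)\ge b(S)$ and
\[
H(T)\ge a(T)-r\ge b^+(r)-r\ge H(S).
\]
So $\kappa(S)-H(S)\ge r$ by \eqref{eq:kappa}. If $k\le l$, then $a^+(r^*)\le\log k+r^*\le b^+(r^*)$, whence $\Esp\le r^*$.

Proof of Statement 2): The sum of $\nu_v(S)$ over the primes is $b(S)>0$, so $\nu_v(S)>0$ for some prime $v$. This prime divides the denominator of $Q$, and hence $m_v(S)\le0$. Thus $\calR^+=\emptyset$.

Proof of Statement 3): The hypothesis gives $m_v(S)=\log|1/M|_v$, so $\kappa\equiv\log M$. If $S\in\calR^+\setminus\calR^-$, then $\nu_w(S)=\log|1/M|_w<\log|q_j|_w$ for some finite $w$ and some $j$. Moving $S$ slightly toward the letter $j$ gives a non-resonant element of $\calS$. By the continuity of $H$, the two infima agree.
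\end{IEEEproof}

\begin{example}
Let $Q=(\frac12,\frac12)$, and let $P$ have four letters with $p_{\max}<\frac12$. Then $\Esp=\infty$. If $P$ is transcendental, $\Delta_n$ decays faster than every exponential. Now let $P$ be rational with least common denominator $M$ and pairwise coprime numerators $Mp_i$, so that Statement 3) applies. If $M$ is odd, then $\calR^+=\emptyset$ and the exponent is $\log(M/2)$. If $M$ is even, then $\calR^-=\calS$ and the exponent is infinite. Since $M^n\Delta_n$ is then an integer, $\Delta_n=0$ for all large $n$. In particular, the exponent is not a continuous function of $(P,Q)$.
\end{example}

\subsection{Deterministic Couplings and Nonexistence of the Limit}

It is natural to ask whether $-\frac1n\log\Delta_n$ converges for every pair. It does not, and neither hypothesis of Theorem \ref{thm:main} can be dropped.

\begin{prop}[Dependence on Parity]\label{prop:parity}
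For each of the following pairs, $\Delta_n=0$ for all even $n$.
\begin{enumerate}
\item For $P=(1,4,5,5)/15$ and $Q=(7,8)/15$, we have $\Delta_n\ge\frac14(2/15)^n$ for odd $n$. The lower and upper limits in \eqref{eq:both} equal $\E^-=\log(15/2)$ and $\E^+=\infty$, respectively.
\item For $P=(\theta,2,2,3,7,8)/(\theta+22)$ and $Q=(\theta,6,16)/(\theta+22)$, with any real $\theta\ge256$, we have $\Delta_n\ge\theta^{n-1}/(\theta+22)^n$ for odd $n$.
\end{enumerate}
\end{prop}
\begin{IEEEproof}
By taking products, it suffices to treat $n=2$ and odd $n$.

Proof of Statement 1): For $n=2$, in units of $15^{-2}$, an exact assignment is
\[
49=4+20+25,\quad56=1+5+25+25,\quad56=16+5+5+5+25,\quad64=4+20+20+20.
\]
Let $n$ be odd, and use units of $15^{-n}$. All $2^n$ bin sizes are $\pm2$ modulo $5$. Exactly $2^n$ item sizes are $\pm1$ modulo $5$, and the others are $0$. An exactly filled bin needs at least two items of the first kind. So at least $2^{n-1}$ bins have an error of at least one unit, which gives the bound.

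For this pair $\Esp=\infty$. Every prime is coprime to at least two of the numerators $1,4,5,5$, and the uniform $T$ on two such letters has $g_S(T)\ge0$. Hence $\kappa\equiv\log15$ and $\E^-\ge\log(15/2)$. The values of $\E^\pm$ and of the two limits now follow from \eqref{eq:both}.

Proof of Statement 2): Call the number of letters other than the first the \emph{level} of a sequence. For $n=2$, we match each level separately. At level one, use $6=3+3$, $6=2+2+2$, $16=7+7+2$ and $16=8+8$. At level two, use $36=16+16+4$ and, twice, $96=56+24+16$. The remaining items fill the bin of size $256$.

Now take $\theta^{n-1}/(\theta+22)^n$ as the unit, and suppose that $\Delta_n$ is less than one unit. The item of level zero must then fill the bin of level zero. Bins of level at least two have size at most $256/\theta\le1$. Hence all items of level one lie in bins of level one. The sizes are integers and the totals agree, so these items fill those bins exactly. The $2n$ items of size $7$ or $8$ must lie two to a bin in the $n$ bins of size $16$. Since $7+8$ cannot be completed to $16$, the $n$ items of size $8$ are paired with each other. So $n$ is even.
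\end{IEEEproof}

Both pairs disprove \cite[Conjecture 2]{YT}, which asserts that $\calG(P^n,Q^n)=1$ implies $\calG(P,Q)=1$.

\section{Maximal Guessing Coupling: The Remaining Regimes}\label{sec:other}

Arithmetic plays no role in the other two cases, and the methods are standard. The limit below agrees with the second-order result for majorization in \cite{LB}, and the case of equal variances is implicit in \cite{KH}. Let $\Phi_P$ be the distribution function of a centered, possibly degenerate, Gaussian with variance $\mathrm{Var}[\log P(X)]$. Define $\Phi_Q$ similarly.

\begin{prop}[Strong Converse Exponent and Critical Limit]\label{prop:other}
\leavevmode
\begin{enumerate}
\item If $H(P)<H(Q)$, then
\[
\lim_{n\to\infty}-\frac1n\log\calG(P^n,Q^n)=\min_{T,S}\max\{D(T\|P),\,D(S\|Q),\,b(S)-H(T)\}.
\]
\item If $H(P)=H(Q)$, then $\calG(P^n,Q^n)\to1-\sup_z|\Phi_P(z)-\Phi_Q(z)|$.
\end{enumerate}
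\end{prop}
\begin{IEEEproof}
The quantity $\calG$ is the largest possible filled space. Items of type $t$ fill at most $\min\{M_tp^t,N_sq^s,M_tq^s\}$ of the space in bins of type $s$. Placing up to $\max\{1,\lfloor q^s/p^t\rfloor\}$ of them in each such bin fills at least half of this amount. Maximizing over $(t,s)$ proves Statement 1).

If one of the variances is positive, Statement 2) follows from Lemma \ref{lem:oneshot} with $\delta=n^{1/4}$, the central limit theorem, and the symmetry of the Gaussian law. If both vanish, $P$ and $Q$ are uniform on sets of the same size.
\end{IEEEproof}

\begin{rem}
The strictly decreasing distributions on four letters form an open set of dimension three. The continuous map sending such a distribution to its entropy and variance is therefore not injective. Two distinct distributions with the same image satisfy $\calG(P,Q)<1$ and $\calG(P^n,Q^n)\to1$. So \cite[Conjecture 1]{YT} is false as well.
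\end{rem}

\section{Applications}

\subsection{Source Resolvability}

For a uniform source, no target has to be excluded.

\begin{cor}[Resolvability Exponent]
Let $P$ be uniform, and let $H(Q)<\log k$. If every $kq_j$ is an integer, then $\Delta_n=0$. Otherwise $-\frac1n\log\Delta_n\to\E^-=\E^+$. If $Q$ is transcendental, this limit equals $\max_{\lambda\in[0,1]}\lambda(\log k-H_{1-\lambda}(Q))$.
\end{cor}
\begin{IEEEproof}
The first assertion is clear. Statement 3) of Corollary \ref{cor:match} applies with $T=P$, and $q_{\max}>1/k$. By Remark \ref{rem:conv}, it remains to bound the upper limit by $\Esp$ when $q_{\min}=1/k$. If this value has multiplicity $m$, then $\Esp=\log(k/m)$. Choose $j$ with $kq_j\notin\mathbb Z$. At least $m^{n-1}$ bins have size $k^{-n}(kq_j)$, and each has an error of at least a constant times $k^{-n}$. This gives the bound.

For transcendental $Q$, the limit is $\min_S\{D(S\|Q)+\max\{\log k-b(S),0\}\}$. The minimax theorem gives the stated form.
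\end{IEEEproof}

\subsection{Minimum Entropy Coupling}

Let $\mathcal H_n$ be the minimum of $H(Y^n|X^n)$ over the couplings of $P^n$ and $Q^n$. Its exponent was also left open in \cite{YT}.

\begin{cor}[Minimum Conditional Entropy Coupling]
Theorems \ref{thm:main} and \ref{thm:alg} hold with $\mathcal H_n$ in place of $\Delta_n$. If $H(P)<H(Q)$, they hold for $\mathcal H_n-n(H(Q)-H(P))$ with the roles of $P$ and $Q$ exchanged.
\end{cor}
\begin{IEEEproof}
Comparison with the conditional min-entropy gives $\mathcal H_n\ge-\log(1-\Delta_n)\ge\Delta_n$. Fano's inequality gives $\mathcal H_n\le\Delta_n\log(e\,l^n/\Delta_n)$. So the two sequences have the same lower and upper exponents. The second assertion follows from the chain rule.
\end{IEEEproof}

\section{Conclusion and Future Work}

For pairs with distinct extremes, we determined the error exponent of the maximal guessing coupling problem outside a countable set, and for several classes within that set. The spectral bound is attained by every transcendental source. An algebraic source is subject to a second bound, which comes from the product formula.

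\subsection{Open Problems}

We have not determined the lower limit in \eqref{eq:YT} for every pair. Two cases remain.
\begin{enumerate}
\item For algebraic pairs with $\E^-<\E^+$, we only have the bounds \eqref{eq:both}. Statement 1) of Proposition \ref{prop:parity} shows that congruences matter there. Moreover, our construction exploits resonance only when $P$ is rational.
\item If the marginals share an extreme value, the lower bound $\E^-$ and the arithmetic converse still hold, but the bound $\Esp$ can fail. Statement 2) of Proposition \ref{prop:parity} shows that the error can then depend on an integer packing problem among the extreme sequences.
\end{enumerate}

\appendices

\section{Two Approximation Lemmas}\label{app:lemmas}

Let $\|R\|$ be the sum of the absolute values of the coefficients of a polynomial $R$.

\begin{lem}\label{lem:poly}
Let $\theta$ be a real transcendental number, and let $\gamma,C>0$. For all large $n$ and all $x\in[0,1]$, there is an integer polynomial $R$ with $\deg R\le\gamma n$, $\|R\|\le e^{\gamma n}$ and $|R(\theta)-x|\le e^{-Cn}$.
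\end{lem}
\begin{IEEEproof}
There are $2^{d^2}$ polynomials of degree less than $d$ with coefficients in $\{0,\dots,2^d-1\}$. Their values at $\theta$ are distinct and lie in an interval of length $e^{O(d)}$. So for a large fixed $d>4C/\gamma$, the difference $R_0$ of two of them satisfies $\|R_0\|\le e^d$ and $0<\omega:=R_0(\theta)\le e^{-d^2/2}$.

Let $m:=\lceil2Cn/d^2\rceil$. Greedy expansion gives integers $0\le z_i\le1/\omega$ with $|x-\sum_{i=1}^mz_i\omega^i|\le\omega^m\le e^{-Cn}$. The polynomial $R:=\sum_iz_iR_0^i$ has degree at most $dm\le\gamma n/2+d$, and $\|R\|\le m\omega^{-1}e^{dm}$.
\end{IEEEproof}

Since $\sum_jp_j/p_i=1/p_i$, for each fixed $i$ the ratios $p_j/p_i$ generate the field $\QQ(p_1,\dots,p_k)$. If $P$ is transcendental, one of these ratios is therefore transcendental. If $P$ is algebraic, $K$ has a $\QQ$-basis of monomials in these ratios. The same observations apply to $Q$, and to $L$ over $K$.

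Below, $\wedge$ and $\vee$ denote the coordinatewise minimum and maximum.

\begin{lem}\label{lem:sum}
If $\vol(\rho\wedge\rho')\ge2^{[K:\QQ]}c_K$, then $\calB(\rho\vee\rho')\subseteq\calB(\rho)+\calB(\rho')$.
\end{lem}
\begin{IEEEproof}
Let $x\in\calB(\rho\vee\rho')$. For each $v$, consider the set of $z\in K_v$ with $|z|_v\le\rho_v'$ and $|x-z|_v\le\rho_v$. Suppose that $\rho_v'\le\rho_v$. If $v$ is finite, this set contains the ball of radius $\rho_v'$ about $0$. If $v$ is infinite, it contains the ball of radius $\rho_v'/2$ about $x\rho_v'/(2\rho_v)$. The case $\rho_v'>\rho_v$ is symmetric under $z\mapsto x-z$. By Lemma \ref{lem:cover}, some $z\in K$ lies in all these balls.
\end{IEEEproof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:alg}: Achievability}\label{app:ach}

Fix $0<r<r_1<r_2<\E^-$. Choose $\eta>0$ such that
\begin{equation}\label{eq:gap}
a^\pm(u)\ge b^\pm(u)+4\eta\quad\text{for all }u\in[0,r].
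\end{equation}
We prove that $\Delta_n\le(2J+3)e^{-nr}$ for large $n$. All $o(\cdot)$ terms below are uniform over bins and types.

\subsection{Filling One Bin}

The next lemma turns a fractional filling $(c_t)$ of a bin into an integral one. It uses at most $B_t$ additional items of each type $t$. The parameter $N$ is the number of bins among which these additional items are shared.

\begin{lem}\label{lem:fill}
For all sufficiently small $\epsilon\in(0,\eta/4]$, the following holds for large $n$. Let $S=s/n$ satisfy $D(S\|Q)\le r$, let $0<N\le N_s$, and put
\[
B_t:=e^{-\epsilon n}\min\{M_t/N,\ q^s/p^t\}.
\]
Let $c_t\ge0$ be reals with $\sum_tc_tp^t=q^s$. Assume that $c_t\ge4$ and $B_t\ge e^{\epsilon n}$ whenever $c_t>0$. Then there are integers $z_t$ such that
\[
c_t/2\le z_t\le c_t+B_t\qquad\text{and}\qquad\Bigl|\sum_tz_tp^t-q^s\Bigr|\le e^{-nr_1}/N_s.
\]
\end{lem}
\begin{IEEEproof}
Put
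\[
\beta(T):=\min\{H(T)-\tfrac1n\log N,\ a(T)-b(S)\}-\epsilon.
\]
This function is concave, and it has a modulus of continuity independent of $n,s,N$. Moreover, $\beta\ge g_S-\epsilon$ and $e^{n\beta(t/n)}/J\le B_t\le e^{n\beta(t/n)}$.

Let $\calA$ be a set of types that contains the support of $c$; it is specified below. Take $\lfloor B_t/2\rfloor$ items of each type $t\in\calA$. Their total size is $\vartheta q^s$ with $\vartheta\le Je^{-\epsilon n}$. Add $\lfloor(1-\vartheta)c_t\rfloor$ items of each type $t$, and call the resulting load $A^0$. If $t_0$ maximizes $p^t$ on the support of $c$, then
\begin{equation}\label{eq:res}
0\le q^s-A^0\le Jp^{t_0}.
\end{equation}
A \emph{correction} is a sum $\sum_{t\in\calA}z_t'p^t$ with integers $|z_t'|\le B_t/2$. After adding any correction, the item counts satisfy $c_t/2\le z_t\le c_t+B_t$. So it suffices to find a correction within $e^{-nr_1}/N_s$ of $q^s-A^0$.

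\emph{Case 1 ($P$ is transcendental):} Let $\calA$ consist of all types. Choose $i$ with $(t_0)_i\ge n/k$, and then $j$ such that $\theta:=p_j/p_i$ is transcendental. Choose $0<\gamma<\min\{1/k,\epsilon/4\}$ so small that $B_t\ge e^{\epsilon n/2}$ for all $t$ within distance $\gamma n$ of $t_0$. Apply Lemma \ref{lem:poly} to $x=(q^s-A^0)/(Jp^{t_0})$, with $C>r_1+\log l$. For $m\le\gamma n$, the number $p^{t_0}\theta^m$ is the size of an item whose type is within distance $\gamma n$ of $t_0$. Hence $Jp^{t_0}R(\theta)$ is a correction. Its error is at most $Je^{-Cn}\le e^{-nr_1}/N_s$.

\emph{Case 2 ($P$ is algebraic):} We first show that all elements of a large box are corrections. The set $\mathcal C:=\{T:\beta(T)\ge\epsilon\}$ is convex, and it contains $t/n$ whenever $c_t>0$. Let $\calA_0$ be the set of types within distance one of $n\mathcal C$. By convexity, $\calA_0$ can be listed so that each type after the first is within distance three of an earlier one.

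For each $i$, fix a basis of $K$ consisting of monomials in the ratios $p_j/p_i$. Let $h$ be a positive integer such that $h\mathcal O_K$ lies in the integer span of each basis, where $\mathcal O_K$ is the ring of integers. If $K=\QQ$, use the basis $\{1\}$ and $h=1$. For $t\in\calA_0$, define
\[
\rho_v(t):=\begin{cases}|hp^t|_v,&v\text{ finite},\\ e^{n(\beta(t/n)-\epsilon/2)}|p^t|_v,&v\text{ infinite}.\end{cases}
\]
If $x\in\calB(\rho(t))$, then $x/p^t\in h\mathcal O_K$. Its coordinates in each basis are therefore integers, and they are $O(e^{n(\beta(t/n)-\epsilon/2)})$. Use the basis for an index $i$ with $t_i\ge n/k$. This writes $x$ as an integer combination of item sizes whose types are within a bounded distance of $t$. Let $\calA$ consist of these types and those of $\calA_0$; for $K=\QQ$ we have $\calA=\calA_0$. Each type $t'$ is used by boundedly many $t$, with coefficients at most $B_{t'}e^{-\epsilon n/2+o(n)}$. So every element of $\sum_{t\in\calA_0}\calB(\rho(t))$ is a correction.

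By the product formula, $\vol(\rho(t))\ge e^{\epsilon n/3}$. For $t,t'\in\calA_0$ within distance three, it follows that $\vol(\rho(t)\wedge\rho(t'))\ge e^{\epsilon n/4}$. Applying Lemma \ref{lem:sum} inductively along the list, we conclude that
\begin{equation}\label{eq:box}
\text{every element of }\calB(\rho)\text{ is a correction, where }\rho_v:=\max_{t\in\calA_0}\rho_v(t).
\end{equation}

Next we estimate $\rho$. By \eqref{eq:slater} and \eqref{eq:gap}, $g_S(T_S)\ge4\eta$. If $g_S(T)\ge0$, then
\begin{equation}\label{eq:mix}
T':=(1-\epsilon/\eta)T+(\epsilon/\eta)T_S
\end{equation}
satisfies $g_S(T')\ge(1-\epsilon/\eta)g_S(T)+4\epsilon$, so $T'\in\mathcal C$. Take $T$ to be a maximizer in \eqref{eq:mv}, and round $nT'$ to a type. Doing so for each of the finitely many relevant places gives
\begin{equation}\label{eq:rho}
\prod_{v\ne v_0}\rho_v^{d_v}\ge e^{n(\kappa(S)-O(\epsilon))},
\end{equation}
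where the implied constant depends only on $P,Q,\eta$. The type $t_0$, a type adjacent to $nT_S$, and \eqref{eq:kappa} give
\begin{equation}\label{eq:rho0}
\rho_{v_0}\ge e^{\epsilon n/2}p^{t_0}\qquad\text{and}\qquad\rho_{v_0}\ge e^{n(3\eta-\kappa(S))}.
\end{equation}
In particular, $|q^s-A^0|\le\rho_{v_0}/2$ by \eqref{eq:res}.

\emph{Case 2a ($\kappa(S)-H(S)>r_2$):} Let $\delta:=c_K\prod_{v\ne v_0}\rho_v^{-d_v}$. Since $\vol(\rho)\ge e^{\epsilon n/3}$, we have $\delta\le\rho_{v_0}/2$. By Lemma \ref{lem:cover}, some $x\in K$ satisfies $|x-(q^s-A^0)|\le\delta$ and $|x|_v\le\rho_v$ for $v\ne v_0$. Then $x\in\calB(\rho)$, so $x$ is a correction. By \eqref{eq:rho}, $\delta\le e^{-nr_1}/N_s$ if $\epsilon$ is small.

\emph{Case 2b ($\kappa(S)-H(S)\le r_2$):} Let $\mathcal Z$ be the set of all distributions $S'$ with $D(S'\|Q)\le r$ and $\kappa(S')-H(S')\le r_2$. Since $r_2<\E^-$, we have $\mathcal Z\subseteq\calR^-$ and
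\begin{equation}\label{eq:tau}
\tau(S)>r_2+H(S)\ge\kappa(S).
\end{equation}
In particular, $K=\QQ$ and $Q$ is algebraic.

The point \eqref{eq:mix} remains feasible in \eqref{eq:mv} when $S$ is perturbed, and its mixing weight can be arbitrarily small. Hence $\kappa$ is lower semicontinuous, and $\mathcal Z$ is compact. Only finitely many places need to be considered in \eqref{eq:strict}, and a witness $T$ for one distribution also works in a neighborhood of it. So there is $\epsilon_0>0$, independent of $S\in\mathcal Z$, such that the witnesses can be chosen with $g_S(T)\ge\epsilon_0$, and with margin $\epsilon_0$ whenever the first alternative in \eqref{eq:strict} is used.

Let $\epsilon\le\epsilon_0/2$, so that each witness $T$ lies in $\mathcal C$. Round $nT$ to a type $t\in\calA_0$ without enlarging its support. Either alternative in \eqref{eq:strict} gives $|q^s|_w\le|p^t|_v\le\rho_v$. Thus $A:=\Tr_{L/\QQ}(q^s)$ satisfies $|A|_v\le\rho_v$ for every prime $v$. The same bound holds for $A^0$, because $\calA=\calA_0$. At the real place, \eqref{eq:rho0} and \eqref{eq:tau} give
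\[
|A-q^s|\le[L:\QQ]\,e^{-n\tau(S)}\le\min\{\rho_{v_0}/2,\ e^{-nr_1}/N_s\}.
\]
Hence $A-A^0\in\calB(\rho)$. By \eqref{eq:box}, it is the required correction.
\end{IEEEproof}

\subsection{Filling All Bins}

List the bins $y$ in nondecreasing order of their sizes $q_y$. Put $U_y:=\sum_{y'\le y}q_{y'}$ and $W_y:=1-U_y$. Call a bin of type $s$ \emph{active} if $D(s/n\|Q)\le r$ and $\min\{U_y,W_y\}\ge e^{-nr}$. The last bin is not active, and every other bin has $q_y\le W_y$. So the inactive bins other than the last have total size at most $(J+3)e^{-nr}$.

Call an item \emph{small for $y$} if its size is at most $e^{-\eta n}q_y$. Let $F_y$ be the total size of these items.

\begin{claim}\label{cl:supply}
For large $n$, every active bin satisfies $F_y-U_y\ge\frac13\min\{F_y,W_y\}$.
\end{claim}
\begin{IEEEproof}
Choose $\xi>0$ such that $a^\pm$ and $b^\pm$ vary by at most $\eta$ on every interval of length $\xi$. A type $t$ is small for $y$ exactly when $a(t/n)\ge\alpha_y:=\eta-\frac1n\log q_y$.

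Suppose that $U_y=e^{-nu}\le\frac12$, so $u\le r$. Some type $s'$ with $q^{s'}\le q_y$ has total size at least $U_y/J$. Hence $-\frac1n\log q_y\le b^+(u+\xi)$, and \eqref{eq:gap} gives $\alpha_y\le a^+(u)-2\eta$. If $u\le\xi$, then $\alpha_y\le H(P)-\eta$, and $F_y\ge\frac34$ by the law of large numbers. If $u>\xi$, a type close to the optimizer of $a^+(u-\xi)$ is small for $y$, so $F_y\ge e^{-n(u-\xi)-o(n)}$. In both cases $F_y\ge\frac32U_y$, that is, $F_y-U_y\ge F_y/3$.

Now suppose that $W_y=e^{-nu}<\frac12$, so again $u\le r$. The bins larger than $q_y$ have total size at most $W_y$. This forces $-\frac1n\log q_y\le b^-(u)+\eta+o(1)$. For $u\le\xi$ this follows from the law of large numbers. For $u>\xi$ it follows because a type close to the optimizer of $b^-(u-\xi)$ has total size greater than $W_y$. Hence $\alpha_y<a^-(u+\xi)$, and $1-F_y\le Je^{-n(u+\xi)}\le W_y/2$. Therefore $F_y-U_y\ge W_y/2$.
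\end{IEEEproof}

Fix $\epsilon$ as in Lemma \ref{lem:fill}. We fill the active bins in order, choosing a parameter $N(y)$ for each. Before bin $y$ is filled, let $X_t$ be the number of unused items of type $t$, and put
\[
C_y:=J-\sum_{y'<y\text{ active}}\frac1{N(y')},\qquad\Gamma_t(y):=e^{-\epsilon n}\min\Bigl\{M_tC_y,\ \frac{W_y+q_y}{p^t}\Bigr\}.
\]
We regard $\Gamma_t(y)$ as a reserve for future corrections, and we maintain the invariant
\begin{equation}\label{eq:inv}
C_y\ge0\qquad\text{and}\qquad X_t\ge\Gamma_t(y)\ \text{ for all }t.
\end{equation}
It holds initially because $Je^{-\epsilon n}\le1$.

Consider an active bin $y$ of type $s$. The earlier bins have used items of total size at most $U_y-q_y+Je^{-nr_1}$. The reserves of the types that are small for $y$ have total size at most $2Je^{-\epsilon n}\min\{F_y,W_y\}$. By Claim \ref{cl:supply}, $F_y\ge U_y$, so $\min\{F_y,W_y\}\ge\max\{q_y,e^{-nr}\}$. Using the claim again,
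\[
\sum_{t\text{ small for }y}(X_t-\Gamma_t(y))\,p^t\ge q_y+\bigl(\tfrac13-o(1)\bigr)\min\{F_y,W_y\}\ge\tfrac54q_y.
\]
Call a small type \emph{selected} if its term in this sum is at least $q_y/(4J)$. The selected terms sum to at least $q_y$. Hence there are reals $c_t$, supported on the selected types, with
\[
\sum_tc_tp^t=q_y\qquad\text{and}\qquad\frac{q_y}{4Jp^t}\le c_t\le X_t-\Gamma_t(y)\ \text{ for selected }t.
\]
In particular, $c_t\ge2e^{\eta n/2}$ for selected $t$. Set
\[
N(y):=\min\Bigl\{N_s,\ e^{-\eta n/2}\min_{t\text{ selected}}M_t\Bigr\}.
\]
With $N=N(y)$, every selected type has $B_t\ge e^{(\eta/2-\epsilon)n}\ge e^{\epsilon n}$. We fill $y$ with the counts $z_t$ given by Lemma \ref{lem:fill}.

We now check \eqref{eq:inv}. Every earlier bin that selected $t$ took at least $e^{\eta n/2}$ items of that type. If $y$ selects $t$, at least that many are still unused. So $t$ is selected at most $M_te^{-\eta n/2}$ times up to and including $y$. Also,
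\[
\frac1{N(y)}\le\frac1{N_s}+\sum_{t\text{ selected}}\frac{e^{\eta n/2}}{M_t}.
\]
On summing over the bins filled so far, each bin type and each item type contributes at most one. Thus $C_y-1/N(y)\ge0$. Next, the two arguments of the minimum in $\Gamma_t(y)$ decrease by at least $M_t/N(y)$ and $q_y/p^t$, respectively, and they stay nonnegative. So the reserve decreases by at least $B_t$ and stays nonnegative. Since $X_t-z_t\ge\Gamma_t(y)-B_t$, the required items are available and the invariant is preserved.

Finally, put all unused items into the last bin. Its error is at most the sum of the errors of the other bins. Hence the TV distance is at most $(J+3)e^{-nr}+Je^{-nr_1}$. Letting $r\uparrow\E^-$ proves the lower bound in \eqref{eq:both}.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:alg}: Converse}\label{app:conv}

\subsection{The Spectral Bound}

Let $r:=\Esp<\infty$. Suppose that $\Delta_n\le e^{-n(r+2\zeta)}$ along a subsequence, for some $\zeta>0$. Put $\delta:=e^{-n\zeta}$. By Lemma \ref{lem:oneshot},
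\begin{equation}\label{eq:G}
G(z):=\PP\{I_Q\le z\}-\PP\{I_P+\delta\le z\}\ge-2e^{-n(r+\zeta)}\quad\text{for all }z.
\end{equation}

We first show that the quantile curves cannot cross. Suppose that $a^-(u)<z'<b^-(u)$ for some $u<r+\zeta$. The method of types gives $\PP\{I_P+\delta\le nz'\}\ge e^{-nu-o(n)}$, and $\PP\{I_Q\le nz'\}\le Je^{-nu'}$ for some $u'>u$. This contradicts \eqref{eq:G}. The upper tails exclude $a^+(u)<b^+(u)$ in the same way. Hence $a^\pm\ge b^\pm$ on $[0,r+\zeta)$.

It remains to exclude a tangency. For one of the signs, $a^\pm(r)=b^\pm(r)$, and then the derivatives at $r$ agree. They are nonzero because the extremes are distinct. By \eqref{eq:tilt}, there is $\lambda\ne0$ with
\[
\Lambda_P(\lambda)=\Lambda_Q(\lambda)=:\Lambda,\qquad\Lambda_P'(\lambda)=\Lambda_Q'(\lambda)=:\alpha,\qquad r=\lambda\alpha-\Lambda.
\]
For complex $\sigma$, let $\phi_P(\sigma):=\sum_ip_i^{1-\sigma}$, and define $\phi_Q$ similarly. The function $G$ has compact support, and Fubini's theorem gives
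\begin{equation}\label{eq:lap}
\sigma\int G(z)e^{\sigma z}\,dz=e^{\sigma\delta}\phi_P(\sigma)^n-\phi_Q(\sigma)^n.
\end{equation}

Fix $\gamma>0$ with $|\lambda|\gamma<\zeta$. On $|z-n\alpha|\le n\gamma$, the negative part of $G(z)e^{\lambda z}$ is at most $2e^{n(\Lambda-\zeta+|\lambda|\gamma)}$, by \eqref{eq:G}. Outside this interval, we use the Chernoff bound
\[
|G(z)|\le\exp\bigl(|\sigma|\delta-\sigma z+n\max\{\Lambda_P(\sigma),\Lambda_Q(\sigma)\}\bigr),\qquad\sigma\in\mathbb R.
\]
For $\sigma=\lambda\pm\xi$ with a small $\xi>0$, the maximum is at most $\Lambda\pm\xi\alpha+\xi\gamma/2$. So the integral of $|G(z)|e^{\lambda z}$ outside the interval is $O(e^{n(\Lambda-\xi\gamma/2)})$. By \eqref{eq:lap}, the signed integral of $G(z)e^{\lambda z}$ is $O(\delta e^{n\Lambda})$. These three bounds show that
\[
\int|G(z)|e^{\lambda z}\,dz\le e^{n(\Lambda-c)}
\]
for some $c>0$ and all large $n$ in the subsequence.

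On a short vertical segment through $\lambda$, we have $|\phi_Q|\ge e^{\Lambda-c/2}$. By \eqref{eq:lap}, $(\phi_P/\phi_Q)^n\to1$ uniformly on this segment along the subsequence. The ratio $\phi_P/\phi_Q$ is continuous and equals one at $\lambda$, so it equals one on the whole segment. By analyticity, $\phi_P\equiv\phi_Q$. Differentiating at zero gives $H(P)=H(Q)$, a contradiction.

\subsection{The Arithmetic Bound}

Let $P$ be algebraic, and let $S\in\calS$. Suppose that, along a subsequence,
\begin{equation}\label{eq:omega}
\Delta_n\le e^{-n(\omega-H(S))}\qquad\text{with}\qquad\zeta:=\omega-\kappa(S)>0.
\end{equation}
We show that $Q$ is algebraic, that $S$ is resonant, and that $\omega\le\tau(S)$. This bounds the upper limit in \eqref{eq:both} by $\kappa^+(S)-H(S)$, which completes the proof. Note that $\omega>\kappa(S)>b(S)$ by \eqref{eq:kappa}.

Fix an optimal map. By Markov's inequality, for each type $s$ there is a bin of that type whose error is at most $4\Delta_n/N_s$ and which contains at most $2JM_t/N_s$ items of every type $t$. Let $A_s\in K$ be its load. Let $\Sigma$ be a finite set of places of $K$ that contains the infinite places and those at which some $p_i$ is not a unit. Then $|A_s|_v\le1$ and $m_v(S)=0$ for $v\notin\Sigma$.

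\begin{claim}\label{cl:loads}
For every $\epsilon>0$ there is $\gamma>0$ such that, for large $n$ in the subsequence and all $s$ within distance $2\gamma n$ of $nS$,
\[
|A_s-q^s|\le e^{-n(\omega-\epsilon)},\qquad|A_s|_v\le e^{n(m_v(S)+\epsilon)}\quad\text{for }v\in\Sigma\setminus\{v_0\}.
\]
\end{claim}
\begin{IEEEproof}
The first bound follows from \eqref{eq:omega} and the continuity of $H$. Since $\omega>b(S)$, we also have $A_s\le2q^s$ for small $\gamma$. So the number of items of type $t$ in the bin is at most
\[
\min\{2JM_t/N_s,\ 2q^s/p^t\}\le e^{n(g_S(t/n)+\epsilon')},
\]
where $\epsilon'\to0$ as $\gamma\to0$. In particular, only types with $g_S(t/n)\ge-\epsilon'$ occur. By compactness, the maximum in \eqref{eq:mv} taken over $\{g_S\ge-\epsilon'\}$ tends to $m_v(S)$ as $\epsilon'\to0$. The second bound now follows from the triangle inequality at infinite places and the ultrametric inequality at finite places.
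\end{IEEEproof}

Let $s$ be a type within distance one of $nS$, and choose $j$ with $S_j\ge1/l$.

\emph{Case 1 ($Q$ is transcendental):} Choose a transcendental ratio $\theta=q_{j'}/q_j$. Let $\epsilon<\zeta/4$, and take $\gamma\le\min\{\epsilon,1/(2l)\}$ as in Claim \ref{cl:loads}. Put $u:=e^{-n(\kappa(S)+\zeta/2)}$, so that $2u\le q^s$ for large $n$. Lemma \ref{lem:poly}, with $C=\omega$, gives a polynomial $R$ with integer coefficients $R_i$ such that
\[
\deg R\le\gamma n,\qquad\|R\|\le e^{\epsilon n},\qquad|q^sR(\theta)-2u|\le u.
\]
Let $s(i)$ be obtained from $s$ by changing $i$ letters $j$ into $j'$, so that $q^{s(i)}=q^s\theta^i$. Put $x:=\sum_iR_iA_{s(i)}\in K$. By Claim \ref{cl:loads},
\[
|x-q^sR(\theta)|\le e^{-n(\omega-2\epsilon)}<u.
\]
Hence $0<x<4u$. The product formula gives
\[
1=\prod_v|x|_v^{d_v}\le4\exp\Bigl(n\Bigl(-\zeta/2+2\epsilon\sum_{v\in\Sigma}d_v\Bigr)\Bigr).
\]
This is false for small $\epsilon$ and large $n$. So this case cannot occur.

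\emph{Case 2 ($Q$ is algebraic):} Choose a $K$-basis $(\theta_i)$ of $L$ consisting of monomials in the ratios $q_{j'}/q_j$. Let $(\theta_i^*)$ be the dual basis for $\Tr_{L/K}$. Enlarge $\Sigma$ so that, at all places of $L$ not above $\Sigma$, the entries of $Q$ are units and the $\theta_i^*$ are integral. We have $q^s\theta_i=q^{s(i)}$ for types $s(i)$ within a bounded distance of $s$. Put
\[
x:=\sum_iA_{s(i)}\theta_i^*\in L.
\]
Let $\sigma:L\to\mathbb C$ be an embedding that fixes $K$. By duality, $\sum_i\theta_i\sigma(\theta_i^*)$ equals one if $\sigma$ is the inclusion, and zero otherwise. Therefore Claim \ref{cl:loads} gives
\begin{align}
|x-q^s|_{w_0}&\le e^{-n\omega+o(n)},\label{eq:x1}\\
|x|_w&\le e^{-n\omega+o(n)}&&\text{for }w|v_0,\ w\ne w_0,\label{eq:x2}\\
|x|_w&\le e^{nm_v(S)+o(n)}&&\text{for }w|v,\ v\in\Sigma\setminus\{v_0\}.\label{eq:x3}
\end{align}
At all other places, $|x|_w\le1$.

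Apply Lemma \ref{lem:subspace} to the points $(x_1,x_2)=(x,q^s)$ and the places above $\Sigma$. Take $G_w=x_2$ for all $w$, $F_{w_0}=x_1-x_2$, and $F_w=x_1$ for $w\ne w_0$. The factors coming from $G_w$ multiply to one by the product formula. By \eqref{eq:x1}--\eqref{eq:x3}, the left-hand side in the lemma is at most $e^{-n[L:K]\zeta+o(n)}$. The product in parentheses on its right-hand side is at most $e^{O(n)}$. So the inequality of the lemma holds for a small fixed $\epsilon$ and all large $n$ in the subsequence, and $x/q^s$ takes only finitely many values.

By \eqref{eq:x1} and $\omega>b(S)$, we have $x/q^s\to1$. Hence $x=q^s$ for all large $n$ in the subsequence. Now \eqref{eq:x3} shows that $S$ is resonant, and \eqref{eq:x2} shows that $\omega\le\tau(S)$. This completes the proof.

\end{document}
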